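\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}

\title[Equalities of Ankeny--Brauer--Chowla fields]
{Equalities among Ankeny--Brauer--Chowla fields: a complete classification in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For distinct integers $a_1,\dots,a_d$, a root of
\[
 (X-a_1)\cdots(X-a_d)\pm1
\]
generates an Ankeny--Brauer--Chowla field. We solve the isomorphism problem for these fields in every degree exceeding an effectively computable absolute constant: the field determines the set $\{a_1,\dots,a_d\}$ up to translation and reflection. All the parameters vary freely, and there are no exceptions. More generally, two monic irreducible polynomials of large degree $d$, each taking small values at $d-1$ integers, define the same field only if they differ by an affine substitution.

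The Thue--Siegel method places two generators of the same field on a plane curve of bounded degree. Exact identities for traces and a $3$-adic count of zeros then show that this curve is a line.
\end{abstract}

\maketitle

\section{Introduction}

For a set $\mathbf a=\{a_1,\dots,a_d\}$ of $d$ integers and an integer $t\ne0$ put
\[
 F_{\mathbf a,t}(X)=(X-a_1)\cdots(X-a_d)-t.
\]
When this polynomial is irreducible, let $K_{\mathbf a,t}$ be the field generated by one of its roots $\theta$. For $t=\pm1$ all the numbers $\theta-a_i$ are units, so these fields play in every degree the role that the simplest fields play in small degree. Ankeny, Brauer and Chowla used them to construct fields with large class number \cite{ABC}. The associated Thue equations were studied by Halter-Koch, Lettl, Peth\H{o} and Tichy \cite{HLPT}.

The question of which members of a family define the same field has been answered completely for a few families with one parameter. For the simplest cubic fields this is due to Okazaki and Hoshi \cite{Hoshi3}. For the simplest quartic fields, Zhang \cite{Zhang} recently proved that there are exactly three coincidences, after work of Hoshi \cite{Hoshi4} and of Pincus and Washington \cite{PW}.

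For the fields $K_{\mathbf a,1}$, the closest result known to us is due to Sprind\v{z}uk \cite[Lemma~8.6.4]{Sprindzuk} and was refined by Bilu and Luca \cite[Proposition~4.2]{BL}. If $d\ge3$, the parameters $a_1,\dots,a_{d-1}$ are fixed, and $A$ is large in terms of them, then each field occurs for at most $d(d-1)(d-2)$ values of $a_d$ with $A\le|a_d|\le2A$. For general polynomials there are statistical results. Following Bhargava, Shankar and Wang \cite{BSW}, Arango-Pi\~neros et al.\ showed that almost every polynomial of given degree and height at most $B$ shares its field with no inequivalent polynomial of height at most $B$ \cite[Theorem~1.2]{AGL}.

Our first result is a complete classification in all large degrees.

\begin{theorem}\label{thm:abc}
There is an effectively computable absolute constant $d_0$ with the following property. Let $\mathbf a,\mathbf b$ be sets of $d\ge d_0$ integers, and let $t,t^*$ be integers with $0<|t|,|t^*|<2^d$. Then $F_{\mathbf a,t}$ and $F_{\mathbf b,t^*}$ are irreducible, and
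\[
 K_{\mathbf a,t}\cong K_{\mathbf b,t^*}
 \quad\Longleftrightarrow\quad
 \mathbf b=\lambda\mathbf a+\mu,\ \ t^*=\lambda^dt
 \quad\text{for some }\lambda=\pm1,\ \mu\in\Z.
\]
\end{theorem}

The bound $2^d$ is sharp, because $K_{2\mathbf a,2^d}\cong K_{\mathbf a,1}$.

We deduce Theorem~\ref{thm:abc} from a statement about a much larger class. Let $\eta>0$ and $\kappa=\lfloor d/4\rfloor$. Call a monic irreducible $F\in\Z[X]$ of degree $d$ \emph{$\eta$-split} if there are integers $a_1<\dots<a_{d-1}$ such that
\begin{equation}\label{eq:split}
 |F(a_i)|\le L^{\eta d}\quad(1\le i<d),
 \qquad\text{where } L=a_{d-\kappa}-a_\kappa .
\end{equation}
Note that $L\ge d/2$. Division by $(X-a_1)\cdots(X-a_{d-1})$ gives
\begin{equation}\label{eq:decomp}
 F=f+G,\qquad f=(X-a_1)\cdots(X-a_d),\qquad \deg G\le d-2,
\end{equation}
with $a_d\in\Z$. We call $a_1,\dots,a_d$ the \emph{nodes} of $F$. The last node is unrestricted and may equal one of the others.

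\begin{theorem}\label{thm:main}
There are effectively computable absolute constants $\eta>0$ and $d_0$ with the following property. Let $F=f+G$ and $F^*=f^*+G^*$ be $\eta$-split polynomials of degree $d\ge d_0$, with roots $\theta$ and $\varphi$ respectively. Then
\[
 \Q(\theta)=\Q(\varphi)
 \quad\Longleftrightarrow\quad
 \varphi=\lambda\theta+\mu
 \quad\text{for some }\lambda\in\Q^\times,\ \mu\in\Q.
\]
In that case $f^*(\lambda X+\mu)=\lambda^df(X)$ and $G^*(\lambda X+\mu)=\lambda^dG(X)$.
\end{theorem}

No assumption is made on the discriminants, on the Galois groups, or on the relative sizes of the nodes. The exponent $\eta d$ has the right order of magnitude: every $F$ satisfies \eqref{eq:split} with $\eta=2$ and $a_i=iN$ for large $N$. We have not computed $\eta$ and $d_0$, and the value of $d_0$ given by the proof is very large. The simplest quartic polynomial $(X-n)(X^3-X)+1-5X^2$ has the shape \eqref{eq:decomp}, but its degree is too small for our theorem to apply. Corollary~\ref{cor:pencil} treats its analogues of large degree.

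Section~\ref{sec:literature} lists the quoted results. Section~\ref{sec:curve} combines the classical Thue--Siegel construction with a norm estimate of the kind used by Sprind\v{z}uk. The $3$-adic argument of Section~\ref{sec:exclusion} was suggested by Lenstra's bound for the number of zeros of a lacunary polynomial \cite{Lenstra}.

\section{Results used from the literature}\label{sec:literature}

Besides B\'ezout's theorem, Rouch\'e's theorem and Descartes' rule of signs, we use the following statements. The \emph{height} of a polynomial is the largest absolute value of its coefficients.

\subsection{Integer polynomials and linear systems}

\begin{theorem}[P\'olya]\label{thm:polya}
Let $F\in\Z[X]$ have degree $d$, and put $m=\lceil d/2\rceil$. If $0<|F(a)|<2^{-m}m!$ for $d$ distinct integers $a$, then $F$ is irreducible over $\Q$.
\end{theorem}

\noindent
See \cite{Polya}.

\begin{theorem}[Siegel's lemma]\label{thm:siegel}
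Consider $m$ homogeneous linear equations with integer coefficients in $n>m$ unknowns. Suppose that the absolute values of the coefficients of the $j$th equation have sum at most $B_j$, where $B_j\ge1$. Then there is a nonzero integer solution whose entries have absolute value at most $(B_1\cdots B_m)^{1/(n-m)}$.
\end{theorem}

\noindent
This follows from \cite[Theorem~1]{BV} and Hadamard's inequality.

\begin{theorem}[Gelfond]\label{thm:gelfond}
If $Q_1$ divides $Q\ne0$ in $\Z[X,Y]$, then the height of $Q_1$ is at most $e^{2\deg Q}$ times the height of $Q$.
\end{theorem}

\noindent
See \cite[Lemma~1.6.11]{BG}.

\subsection{Plane curves}

\begin{theorem}\label{thm:ci}
Let $\cZ\subset\C^2$ be a set of common zeros of two coprime polynomials of degrees $n$ and $n'$. Then every function on $\cZ$ is the restriction of a polynomial of degree at most $n+n'$.
\end{theorem}

\noindent
This is a weak form of the fact that the Hilbert function of a plane complete intersection of type $(n,n')$ equals $nn'$ from degree $n+n'-2$ onward; see \cite{EGH}.

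\subsection{Analytic functions on \texorpdfstring{$3$}{3}-adic annuli}

Let $\C_3$ be the completion of an algebraic closure of $\Q_3$. For a Laurent series $U=\sum u_n\tau^n$ converging on an open annulus about $0$, and a radius $\rho$ in that annulus, put $\|U\|_\rho=\max|u_n|\rho^n$.

\begin{theorem}\label{thm:annuli}
The norm $\|\cdot\|_\rho$ is multiplicative. If $U(\tau_0)=0$, then $U/(\tau-\tau_0)$ is analytic on the annulus. If $U$ has no zero on the annulus, then $1/U$ is analytic there and $|U(\tau)|=\|U\|_{|\tau|}$ for every $\tau$.
\end{theorem}

\noindent
See \cite[Chapter~6]{Robert}. We also use two standard facts from the same book: the binomial series for $\sqrt{1+x}$ converges for $|x|<1$, and the exponential maps $3\Z_3$ onto $1+3\Z_3$.

\section{The roots of an \texorpdfstring{$\eta$}{eta}-split polynomial}\label{sec:roots}

From now on, all implied constants are absolute and effectively computable, and none of them depends on $\eta$. We assume that $\eta\le10^{-6}$ is small in terms of these constants, and that $d$ is large in terms of $\eta$.

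Let $F=f+G$ be $\eta$-split. Let $I=[a_\kappa,a_{d-\kappa}]$, and for $x\in\C$ let $M(x)$ be the largest distance from $x$ to a point of $I$. Then $M(x)\ge L/2\ge d/4$. Either the $\kappa$ smallest or the $\kappa$ largest of $a_1,\dots,a_{d-1}$ are all at distance at least $M(x)$ from $x$. In particular,
\begin{equation}\label{eq:Ai}
 A_i:=\prod_{j:\,a_j\ne a_i}|a_i-a_j|\ge M(a_i)^\kappa\ge e^d.
\end{equation}
Since $F$ is irreducible, $G$ vanishes at no node. Let $g$ be its degree and $G_0$ its leading coefficient.

\begin{proposition}\label{prop:roots}
We have
\begin{equation}\label{eq:G}
 g\le3\eta d,\qquad |G_0|\le dL^{\eta d},\qquad
 |G(x)|\le M(x)^{5\eta d}\quad(x\in\C).
\end{equation}
The roots $\theta_1,\dots,\theta_d$ of $F$ can be numbered so that
\begin{align}
 |\theta_i-a_i|&\le A_i^{-1/3}
 &&\text{for all }i,\label{eq:close}\\
 |\theta_i-a_i|&\le M(a_i)^{6\eta d}/A_i
 &&\text{if $a_i$ is a simple root of $f$}.\label{eq:closer}
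\end{align}
\end{proposition}

\begin{proof}
Choose the $\lceil(g+1)/2\rceil$ smallest and the $\lfloor(g+1)/2\rfloor$ largest of $a_1,\dots,a_{d-1}$. Lagrange interpolation at the chosen nodes gives
\[
 G_0=\sum_i\frac{F(a_i)}{\prod_{j\ne i}(a_i-a_j)}.
\]
In each denominator at least $\min(g/2,\kappa)$ factors have absolute value at least $L/2$. Hence
\[
 1\le|G_0|\le dL^{\eta d}(L/2)^{-\min(g/2,\kappa)}.
\]
As $dL^{\eta d}\le(L/2)^{3\eta d/2}$, the first two inequalities in \eqref{eq:G} follow. Interpolation at $g+1$ of the nodes $a_\kappa,\dots,a_{d-\kappa}$ gives $|G(x)|\le dL^{\eta d}M(x)^g$, which implies the third.

On a circle $|x-a_i|=1/2$ we have $|f(x)|\ge2^{-d}M(x)^\kappa>|G(x)|$. By Rouch\'e's theorem the roots can be numbered so that $|\theta_i-a_i|<1/2$. Let $m\in\{1,2\}$ be the multiplicity of $a_i$ in $f$. Then
\[
 2^{-d}A_i|\theta_i-a_i|^m\le|f(\theta_i)|=|G(\theta_i)|\le(2M(a_i))^{5\eta d}.
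\]
Thus $|\theta_i-a_i|^m\le M(a_i)^{6\eta d}/A_i$, and this is at most $A_i^{-2/3}$ by \eqref{eq:Ai}.
\end{proof}

\section{A curve attached to an equality of fields}\label{sec:curve}

Until the end of Section~\ref{sec:rational}, let $F,F^*,\theta,\varphi$ be as in Theorem~\ref{thm:main}, and suppose that $K=\Q(\theta)=\Q(\varphi)$. Let $\theta_i,\varphi_i$ be the images of $\theta,\varphi$ under the $i$th embedding of $K$ in $\C$. Renumber the nodes $a_i$ of $F$ and $b_i$ of $F^*$ so that they correspond to $\theta_i$ and $\varphi_i$ as in Proposition~\ref{prop:roots}. Put
\[
 P_i=(\theta_i,\varphi_i),\qquad R_i=(a_i,b_i),\qquad
 (\varepsilon_i,\delta_i)=P_i-R_i,
\]
and define $A_i^*$ for $F^*$ as in \eqref{eq:Ai}. With $\alpha=\min\log A_i$ and $\beta=\min\log A_i^*$ we have
\begin{equation}\label{eq:ab}
 \alpha,\beta\ge d,\qquad
 |\varepsilon_i|\le e^{-\alpha/3},\qquad
 |\delta_i|\le e^{-\beta/3}.
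\end{equation}
We are free to translate $\theta$ and $\varphi$ by integers. In this section we arrange that each of the two minima is attained at the node $0$. Writing $\ell_i=\log\max(1,|a_i|)$ and $\ell_i^*=\log\max(1,|b_i|)$, we then have
\begin{equation}\label{eq:sums}
 \sum_i\ell_i=\alpha,\qquad \sum_i\ell_i^*=\beta.
\end{equation}

\begin{proposition}\label{prop:aux}
Let $s\ge1$ be an integer, and consider a set of at least $6ds/5$ monomials $X^pY^q$ with $p\le n$ and $q\le k$. Suppose that
\[
 \Lambda:=\frac{n\alpha+k\beta}{d}\le\frac{\min(s\alpha,\beta)}{200}.
\]
Then there is a nonzero integer combination $Q$ of these monomials, of height at most $e^{20\Lambda}$, such that for every $i$
\[
 (X-a_i)^s\mid Q(X,b_i),\qquad
 (X-\theta_i)^{\lceil s/2\rceil}\mid Q(X,\varphi_i).
\]
\end{proposition}

\begin{proof}
Put
\[
 B_i=\sum_{p\le n,\,q\le k}(1+|a_i|)^p(1+|b_i|)^q
 \le8^{n+k}e^{n\ell_i+k\ell_i^*}.
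\]
Since $n+k\le\Lambda$, \eqref{eq:sums} gives $\prod B_i\le e^{4d\Lambda}$. For each $i$, the first divisibility amounts to $s$ linear equations, and the coefficients of each equation have absolute sum at most $B_i$. Theorem~\ref{thm:siegel} gives a solution $Q$ of height at most $e^{20\Lambda}$.

Write $Q=\sum q_{uv}(X-a_i)^u(Y-b_i)^v$. Then $\sum|q_{uv}|\le e^{20\Lambda}B_i$, and $q_{u0}=0$ for $u<s$. Let $0\le j<s/2$ and $Q_j=\partial_X^jQ/j!\in\Z[X,Y]$. By \eqref{eq:ab},
\[
 |Q_j(P_i)|
 =\Bigl|\sum_{u,v} q_{uv}\binom uj\varepsilon_i^{u-j}\delta_i^v\Bigr|
 \le e^{21\Lambda}B_i\,e^{-\min(s\alpha,\beta)/6}.
\]
The product of these bounds over $i$ is less than $1$. Hence the algebraic integer $Q_j(\theta,\varphi)$ is zero.
\end{proof}

\begin{proposition}\label{prop:compare}
We have $\max(\alpha,\beta)\le12001\min(\alpha,\beta)$.
\end{proposition}

\begin{proof}
We may assume that $\alpha\le\beta$. Put
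\[
 s=\lfloor\beta/\alpha\rfloor,\qquad k=1000,\qquad
 n=\Bigl\lfloor\frac{6ds}{5(k+1)}\Bigr\rfloor.
\]
There is nothing to prove if $s<2k$, so let $s\ge2k$. We have $s\alpha\ge\beta/2$ and $\Lambda\le\beta/400$. Therefore Proposition~\ref{prop:aux} applies to the set of all $X^pY^q$ with $p\le n$ and $q\le k$.

Write the resulting polynomial as $Q=\sum_{j=1}^mU_j(X)V_j(Y)$, where $m\le k+1$, the $U_j$ are linearly independent, and the $V_j$ are nonzero of degree at most $k$. The Wronskian $\Delta$ of $U_1,\dots,U_m$ is nonzero and has degree at most $(k+1)n\le6ds/5$.

Suppose that $V_1(y)\ne0$ and that $Q(X,y)$ vanishes to order $h$ at $x$. Replacing $U_1$ by $Q(X,y)$ multiplies $\Delta$ by $V_1(y)$, so $\Delta$ vanishes at $x$ to order at least $h-k$. The polynomial $V_1$ has at most $k$ zeros, and each list of nodes has at most one repetition. Hence this observation applies at no fewer than $d-k-2\ge9d/10$ distinct points $a_i$, and at as many points $\theta_i$. Therefore
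\[
 \frac{9d}{10}\Bigl((s-k)+\Bigl(\frac s2-k\Bigr)\Bigr)\le\frac{6ds}5,
\]
which gives $s\le12k$.
\end{proof}

\begin{proposition}\label{prop:curve}
There is an irreducible $\Gamma\in\Z[X,Y]$ of degree $O(1)$ that vanishes at every $P_i$, and at $R_i$ for all but $O(1)$ indices $i$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compare}, we may use Proposition~\ref{prop:aux} with $s=1$ and $n=k\le10^{-7}d$. This gives the following statement.
\begin{itemize}
\item[($*$)] Any $\lceil6d/5\rceil$ monomials of degree at most $10^{-7}d$ are linearly dependent as functions on the set of all $P_i$ and $R_i$.
\end{itemize}
Using the monomials of degree at most $\lceil2\sqrt d\rceil$, we also obtain a nonzero polynomial of height $\exp O(\alpha/\sqrt d)$ that vanishes at $(\theta,\varphi)$. Let $\Gamma$ be an irreducible factor vanishing there, and let $n\le\lceil2\sqrt d\rceil$ be its degree. Then $\Gamma(P_i)=0$ for all $i$. By Theorem~\ref{thm:gelfond} and Taylor's formula,
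\[
 |\Gamma(R_i)|\le
 \exp\bigl(O(\alpha/\sqrt d)+n(\ell_i+\ell_i^*)-\min(\alpha,\beta)/3\bigr).
\]
So the integer $\Gamma(R_i)$ is zero unless $n(\ell_i+\ell_i^*)\ge\min(\alpha,\beta)/4$. By \eqref{eq:sums}, this leaves $O(n)$ exceptional indices.

It remains to bound $n$. Let $\cZ$ be the set of those $P_i$ and $R_i$ at which $\Gamma$ vanishes, so that $6d/5\le|\cZ|\le2d$. Put $n'=\lfloor2d/n\rfloor+n$. Modulo $\Gamma$, the rational polynomials of degree at most $n'$ form a space of dimension at least $n(n'-n+1)>2d$. Since $\cZ$ is stable under conjugation, one of them vanishes on $\cZ$ and is coprime to $\Gamma$. Theorem~\ref{thm:ci} now contradicts ($*$) unless $n+n'>10^{-7}d$. Hence $2n+2d/n>10^{-7}d$. As $n=O(\sqrt d)$, it follows that $n=O(1)$.
\end{proof}

Since $\theta$ has degree $d$, the polynomial $\Gamma$ involves $Y$. We write
\[
 \Gamma=c_0(X)Y^\nu+c_1(X)Y^{\nu-1}+\dots+c_\nu(X),
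 \qquad c_0\ne0,\quad \nu\ge1.
\]

\section{Identities for traces}\label{sec:traces}

We first fix a scale. Put
\[
 r=\lfloor d/10^4\rfloor.
\]
For each of $F$ and $F^*$, take the distance between the $r$th smallest and the $r$th largest node, and let $H$ be the larger of the two distances. Everything proved so far is symmetric in $F$ and $F^*$, so we may assume that $H$ comes from $F$; the notation $\nu,c_j$ refers to this choice. By \eqref{eq:sums}, the four nodes just mentioned have absolute value at most $e^{\max(\alpha,\beta)/r}$.

We now translate again, so that the $r$th smallest node of each polynomial is $0$. Then $[0,H]$ contains the interval $I$ of each polynomial, and $H\ge L\ge d/2$. Put
\[
 M_i=\max(H,|a_i|).
\]
By \eqref{eq:sums}, Proposition~\ref{prop:compare} and the bound for the translation,
\begin{equation}\label{eq:sumM}
 \sum_i\log M_i=O(\beta).
\end{equation}
For every $i$, either the $r$ smallest or the $r$ largest nodes of $F$ are all at distance at least $M_i/2$ from $a_i$. In particular,
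\begin{equation}\label{eq:AM}
 A_i\ge M_i^{r/2},\qquad |\varepsilon_i|\le M_i^{-r/6}.
\end{equation}

\begin{proposition}\label{prop:E}
The height of $\Gamma$ is at most $H^{O(1)}$. There is a set $E$ of $O(1)$ indices such that, for $i\notin E$, the nodes $a_i$ and $b_i$ are not repeated and
\[
 \Gamma(R_i)=0,\qquad \partial_Y\Gamma(R_i)\ne0,\qquad
 |b_i|\le M_i^{O(1)},\qquad |\delta_i|\le M_i^{O(1)}|\varepsilon_i|.
\]
\end{proposition}

\begin{proof}
Let $n=\deg\Gamma$. At least $d-4r-O(1)$ of the points $R_i$ are zeros of $\Gamma$ in $[0,H]^2$. Choose $n^2+1$ distinct ones. By B\'ezout's theorem, $\Gamma$ is up to a scalar the only rational polynomial of degree at most $n$ that vanishes at them. As $\Gamma$ is primitive, Cramer's rule bounds its height.

Put into $E$ the indices for which a node is repeated, or $\Gamma(R_i)\ne0$, or $\partial_Y\Gamma(R_i)=0$. There are $O(1)$ of them, again by B\'ezout's theorem. For any other $i$, the integer $b_i$ is a root of the nonzero polynomial $\Gamma(a_i,Y)$, so $|b_i|\le M_i^{O(1)}$. Expand $\Gamma(P_i)=0$ about $R_i$ and use $|\partial_Y\Gamma(R_i)|\ge1$. This gives
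\[
 |\delta_i|\le M_i^{C}\bigl(|\varepsilon_i|+|\delta_i|^2\bigr)
\]
with an absolute constant $C$. Add to $E$ the indices with $M_i^C>e^{\beta/4}$; by \eqref{eq:sumM} there are $O(1)$ of them. For the remaining indices $M_i^C|\delta_i|\le1/2$, and the last assertion follows.
\end{proof}

Set
\[
 W=\prod_{i\in E}(X-a_i),\qquad S=f/W,\qquad V=F'f-Ff'=G'f-Gf'.
\]
The polynomial $FS$ is squarefree of degree $2d-|E|$, and $\deg V\le d+g-1$. For $Q\in\C[X,Y]$ put
\[
 \cL(Q)=\sum_{i=1}^d\bigl(Q(P_i)-Q(R_i)\bigr).
\]
If $Q\in\Z[X,Y]$, then $\cL(Q)\in\Z$, because $\sum Q(P_i)$ is the trace of an algebraic integer.

\begin{proposition}\label{prop:traces}
Let $u$ be a divisor of $c_0$ in $\Z[X]$, put $y=u(X)Y$, and suppose that $|y(P_i)|\le M_i^{O(1)}$ for all $i$. There is an absolute constant $\gamma>0$ such that
\[
 \cL(Why^k)=0
\]
whenever $0\le k\le\gamma d$ and $h\in\C[X]$ has degree at most $\deg S-2r$.
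\end{proposition}

\begin{proof}
Let $T$ consist of the indices outside $E$ that belong to the $r$ smallest or the $r$ largest nodes of $F$. For a set of indices $J\supseteq T$ disjoint from $E$, put $f_J=\prod_{j\in J}(X-a_j)$. The polynomials $S/f_J$ have every degree from $0$ to $\deg S-2r$. It is therefore enough to prove that $\cL(py^k)=0$ for $p=f/f_J$.

By the choice of $T$,
\[
 D_i:=\prod_{j\in J,\ j\ne i}|a_i-a_j|\ge(M_i/2)^{r-|E|}\ge M_i^{r/2}.
\]
If $i\notin J$, then $p(a_i)=0$. Since $M(\theta_i)\le3M_i$, \eqref{eq:G} gives
\[
 |p(\theta_i)|=\frac{|G(\theta_i)|}{|f_J(\theta_i)|}
 \le\frac{2^d(3M_i)^{5\eta d}}{D_i}.
\]
If $i\in J$, then $|p(a_i)|=A_i/D_i$ and $p(\theta_i)=p(a_i)(1+O(d|\varepsilon_i|))$. Moreover $|y(P_i)-y(R_i)|\le M_i^{O(1)}|\varepsilon_i|$ by Proposition~\ref{prop:E}, and $A_i|\varepsilon_i|\le(2M_i)^{6\eta d}$ by \eqref{eq:closer}.

In both cases, the $i$th term of $\cL(py^k)$ has absolute value at most
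\[
 M_i^{7\eta d+O(k+1)-r/2}.
\]
This is less than $1/d$ if $\gamma$ is small enough. Hence the integer $\cL(py^k)$ is zero.
\end{proof}

The choice $u=c_0$ is always allowed. Indeed, on the curve $\Gamma=0$ the function $y=c_0Y$ satisfies the monic equation
\begin{equation}\label{eq:monic}
 y^\nu+c_1y^{\nu-1}+c_0c_2y^{\nu-2}+\dots+c_0^{\nu-1}c_\nu=0,
\end{equation}
whose coefficients at $\theta_i$ are at most $M_i^{O(1)}$ in absolute value. From now on $\cZ$ denotes the set of all $P_i$ together with the $R_i$ for $i\notin E$. The first coordinates of its points are the roots of $FS$, each occurring once.

\begin{proposition}\label{prop:Nk}
Let $y=c_0Y$. For $0\le k<\nu$ there is $N_k\in\Q[X]$ of degree at most $d+2r$ such that $N_k=Vy^k$ at every point of $\cZ$. Moreover $N_0\ne0$.
\end{proposition}

\begin{proof}
Define $N_k\in\Q[X]$ by
\[
 \frac{N_k}{FS}=\sum_{i=1}^d\frac{(Wy^k)(P_i)}{X-\theta_i}
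 -\sum_{i\notin E}\frac{(Wy^k)(R_i)}{X-a_i}.
\]
The expansion of the right side at infinity is $\sum_{j\ge0}\cL(WX^jy^k)X^{-j-1}$. Hence Proposition~\ref{prop:traces} gives the bound for the degree. Comparing residues gives $N_k=F'fy^k$ at $P_i$ and $N_k=-Ff'y^k$ at $R_i$, as required. Finally, $N_0(\theta)=F'(\theta)f(\theta)\ne0$.
\end{proof}

\section{Exclusion of \texorpdfstring{$\nu\ge2$}{nu at least 2}}\label{sec:exclusion}

\subsection{The case \texorpdfstring{$\nu\ge3$}{nu at least 3}}

\begin{proposition}\label{prop:three}
We have $\nu\le2$.
\end{proposition}

\begin{proof}
Suppose that $\nu\ge3$, and let $y=c_0Y$. There are polynomials $B_0,\dots,B_{\nu-1}\in\Q[X]$ of degree at most $2d/\nu$, not all zero, such that $B=\sum B_ky^k$ vanishes on $\cZ$. Indeed, there are more than $2d$ unknown coefficients and at most $2d$ rational linear conditions. By \eqref{eq:monic}, for $0\le j<\nu$ we have
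\[
 y^jB\equiv\sum_{k<\nu}B_{jk}(X)y^k\pmod\Gamma,
 \qquad \deg B_{jk}\le\frac{2d}3+O(1).
\]
By Proposition~\ref{prop:Nk}, the polynomial $\sum_kB_{jk}N_k$ vanishes at the $2d-|E|$ roots of $FS$. Its degree is at most $5d/3+2r+O(1)$, so it is zero. The matrix $(B_{jk})$ represents multiplication by the nonzero element $B$ of the field $\Q(X)[Y]/(\Gamma)$, so it is invertible. Hence every $N_k$ is zero, contrary to Proposition~\ref{prop:Nk}.
\end{proof}

\subsection{A \texorpdfstring{$3$}{3}-adic count of zeros}

For $\nu=2$ the comparison of degrees just fails. It leaves a polynomial identity, which we rule out by using the fact that the nodes are rational. This subsection is independent of the preceding ones, and absolute values in it are $3$-adic.

Let $F,S,W,q,Z\in\Q[X]$ be nonzero and let $N\in\Q[X]$. Put $f=SW$ and $V=F'f-Ff'$. Assume that $FS$ is squarefree, that all roots of $S$ are integers, and that
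\begin{equation}\label{eq:pell}
 N^2-qV^2=FSZ.
\end{equation}

\begin{proposition}\label{prop:annulus}
Let $a\in\Z_3$ and $0\le\sigma_1<\sigma_2$. If $qWZ$ has no zero $x\in\C_3$ with $\sigma_1<|x-a|<\sigma_2$, then $S$ has at most $52$ such zeros.
\end{proposition}

\begin{proof}
Substitute $X=a+\tau^2$ and work on the annulus $\sigma_1<|\tau|^2<\sigma_2$. Up to a constant, each linear factor of $q$ has the form $\tau^2(1-z/\tau^2)$ with $|z|\le\sigma_1$, or $1-\tau^2/z$ with $|z|\ge\sigma_2$. Hence $q$ has an analytic square root. Put
\[
 D=\tau\frac{d}{d\tau},\qquad
 \Omega_\pm=\tau^2\,\frac{V\pm N/\sqrt q}{Ff}.
\]
Then $\Omega_++\Omega_-=DF/F-Df/f$.

The zeros of $Ff$ on the annulus are simple, and $V$ does not vanish at them. By \eqref{eq:pell}, each of them is a simple zero of exactly one of the functions $V\pm N/\sqrt q$, and these functions have no other zeros. Thus $\Omega_+$ and $\Omega_-$ have no zeros, and each zero of $Ff$ is a simple pole of exactly one of them. The residue of the corresponding form $\Omega_\pm\,d\tau/\tau$ is $1$ at a zero of $F$ and $-1$ at a zero of $f$. Each root of $S$ gives two values of $\tau$. So it is enough to show that each $\Omega=\Omega_\pm$ has at most $52$ poles at which this residue is $-1$.

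\smallskip
\emph{A differential equation.}
Let $\Pi$ and $\Pi_1$ be the monic polynomials in $\tau$ whose roots are the poles with residue $-1$ and $1$ respectively. Then
\[
 U=\Omega\Pi\Pi_1
 \qquad\text{and}\qquad
 \xi=\frac{D\Pi_1}{\Pi_1}-\frac{D\Pi}{\Pi}-\Omega
\]
are analytic, $U$ has no zeros, and
\[
 \Pi\,D\Pi_1-\Pi_1D\Pi=U+\Pi\Pi_1\xi.
\]
At a root of $\Pi$, this identity and its derivative give
\begin{equation}\label{eq:atroot}
 U=-\Pi_1D\Pi,\qquad DU-U\xi=-\Pi_1D^2\Pi.
\end{equation}
Put $\Phi=DU/U-\xi$. By \eqref{eq:atroot}, $D^2\Pi-\Phi\,D\Pi$ vanishes at the roots of $\Pi$, which are simple. Hence there is an analytic function $\Psi$ with
\begin{equation}\label{eq:ode}
 D^2\Pi=\Phi\,D\Pi+\Psi\Pi.
\end{equation}

Let $\rho_1<\dots<\rho_m$ be the absolute values of the roots of $\Pi$. They are integral powers of $\sqrt3$. Let $\rho$ be one of them. The operator $D$ does not increase $\|\cdot\|_\rho$. By Theorem~\ref{thm:annuli} and the first equation in \eqref{eq:atroot}, we have $\|U\|_\rho\le\|\Pi_1\|_\rho\|\Pi\|_\rho$. Thus $\|\Omega\|_\rho\le1$, and it follows in turn that
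\begin{equation}\label{eq:bounded}
 \|\xi\|_\rho\le1,\qquad \|\Phi\|_\rho\le1,\qquad \|\Psi\|_\rho\le1
 \qquad(\rho=\rho_1,\dots,\rho_m).
\end{equation}

\smallskip
\emph{Each circle contains at most four roots.}
Let $\tau_1$ be a root of $\Pi$. Differentiating \eqref{eq:ode} repeatedly and using \eqref{eq:bounded}, we get $|D^n\Pi(\tau_1)|\le|D\Pi(\tau_1)|\ne0$ for all $n$. If $0<|z|\le1/3$, then $|z^{n-1}/n!|<1$ for $n\ge2$. Therefore
\[
 \Pi(\tau_1e^z)=\sum_{n\ge1}D^n\Pi(\tau_1)\frac{z^n}{n!}\ne0.
\]
So the quotient of two distinct roots never lies in $1+3\Z_3$. The quotient of two roots of equal absolute value has its square in $\Z_3^\times$. Hence it is the product of a fourth root of unity and an element of $1+3\Z_3$, and the claim follows.

\smallskip
\emph{There are at most thirteen circles.}
Suppose that $m\ge14$. Let $\Phi_0,\Psi_0$ be the constant terms of the Laurent series $\Phi,\Psi$. For $\rho_6<\rho<\rho_9$, \eqref{eq:bounded} gives
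\[
 \|\Phi-\Phi_0\|_\rho,\ \|\Psi-\Psi_0\|_\rho
 \le\max(\rho_1/\rho,\rho/\rho_m)\le3^{-5/2}.
\]
Assume that $\rho\ne\rho_7,\rho_8$, and let $n$ be the number of roots of $\Pi$ of absolute value less than $\rho$. Then $\|\Pi\|_\rho$ is attained by the term of degree $n$. Comparing the coefficients of $\tau^n$ in \eqref{eq:ode}, we find
\[
 |\chi(n)|\le3^{-5/2},\qquad\text{where }\chi(x)=x^2-\Phi_0x-\Psi_0.
\]
As $\rho$ varies we obtain three such integers $n_1<n_2<n_3$, and $n_3-n_1\le8$. Their differences have absolute value at least $1/3$. Since $\chi$ is monic and quadratic,
\[
 1=\Bigl|\sum_{i=1}^3\frac{\chi(n_i)}{\prod_{j\ne i}(n_i-n_j)}\Bigr|
 \le9\cdot3^{-5/2}<1.
\]
This contradiction shows that $m\le13$. Hence $\deg\Pi\le52$.
\end{proof}

\begin{proposition}\label{prop:count}
We have $\deg S\le2013\bigl(\deg(qWZ)+1\bigr)$.
\end{proposition}

\begin{proof}
Let $\cB\subset\C_3$ consist of $0$ and the zeros of $qWZ$. Consider the discs
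\[
 \mathcal D(a,j)=\{x\in\C_3:|x-a|\le3^{-j}\},\qquad a\in\Z_3,\quad j\ge0.
\]
Call a disc \emph{marked} if it meets $\cB$. The points of $\Z_3$ in an unmarked disc $\mathcal D(a,j)$ are covered by three sets of the form $\{a'\}\cup\{0<|x-a'|<3^{-j}\}$ with $a'\in\Z_3\cap\mathcal D(a,j)$. By Proposition~\ref{prop:annulus}, an unmarked disc contains at most $159$ roots of $S$.

The intersections of $\cB$ with marked discs are pairwise nested or disjoint, so there are at most $2|\cB|$ different ones. The discs with a given intersection form a chain $\mathcal D(a,j)$, $j_1\le j\le j_2$, where $a\in\Z_3$ and $j_2$ may be infinite. The annulus $3^{-j_2}<|x-a|<3^{-j_1}$ does not meet $\cB$.

Assign each root $x\notin\cB$ of $S$ to the chain of the smallest marked disc $\mathcal D(a,j)$ containing it. If $j_1<j<j_2$, then $|x-a|=3^{-j}$, so $x$ lies in the annulus of the chain. If $j=j_1$ or $j=j_2$, then $x$ lies in the unmarked disc $\mathcal D(x,j+1)$, for which there are at most six possibilities. So each chain receives at most $52+6\cdot159=1006$ roots. Hence $\deg S\le|\cB|+2012|\cB|$.
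\end{proof}

\subsection{The case \texorpdfstring{$\nu=2$}{nu = 2}}

We return to the notation of Section~\ref{sec:traces}.

\begin{proposition}\label{prop:two}
We have $\nu\ne2$.
\end{proposition}

\begin{proof}
Suppose that $\nu=2$. Put $q=c_1^2-4c_0c_2$ and $N=2N_1+c_1N_0$. On the curve $\Gamma=0$ we have $(2c_0Y+c_1)^2=q$. By Proposition~\ref{prop:Nk}, $N^2-qV^2$ vanishes at every root of $FS$. Hence \eqref{eq:pell} holds with
\[
 \deg Z\le4r+O(1).
\]
Since $\Gamma$ is irreducible, $q$ is not a square in $\Q(X)$. Thus $q\ne0$ and $Z\ne0$. Proposition~\ref{prop:count} now gives $d\le8052r+O(1)$, which contradicts $r\le d/10^4$.
\end{proof}

\section{The case \texorpdfstring{$\nu=1$}{nu = 1}}\label{sec:rational}

By Propositions~\ref{prop:three} and~\ref{prop:two}, $\Gamma=c_0Y+c_1$ with $c_0,c_1$ coprime. The rational function $\psi=-c_1/c_0$ is nonconstant, has degree $O(1)$, and satisfies
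\begin{equation}\label{eq:psi}
 \psi(\theta)=\varphi,\qquad \psi(a_i)=b_i\quad(i\notin E).
\end{equation}
We shall use the function
\begin{equation}\label{eq:omega}
 \omega=\frac{F'}F-\frac{f'}f=\frac V{Ff}
 =-(d-g)G_0X^{g-d-1}+\cdots,
\end{equation}
where the last expression is the expansion at infinity.

\begin{proposition}\label{prop:poles}
Every finite pole of $\psi$ is a node of $F$.
\end{proposition}

\begin{proof}
Write $c_0=uv$ in $\Z[X]$, where $u$ is monic, every root of $u$ is a node, and no root of $v$ is a node. Both factors have height at most $H^{O(1)}$. Since $|v(a_i)|\ge1$, \eqref{eq:AM} gives $|v(\theta_i)|\ge1/2$ for every $i$. On the curve we have $y=uY=-c_1/v$, so Proposition~\ref{prop:traces} applies to $u$.

Suppose that $v$ has a root $x_0$, and regard $y$ as the rational function $-c_1/v$. Let $k=\lfloor\gamma'd\rfloor$, where the absolute constant $\gamma'\in(0,\gamma]$ is so small that $k\deg\Gamma\le d/2$. Let $h$ have degree less than $k\deg v$. By \eqref{eq:omega}, the form $Why^k\omega\,dX$ has no residue at infinity. Its residues at the roots of $Ff$ have sum $\cL(Why^k)=0$. Hence its residues at the roots of $v$ also have sum zero.

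Since $h$ is arbitrary modulo $v^k$, the Chinese remainder theorem shows that $Wy^k\omega$ is regular at $x_0$. None of $W,F,f$ vanishes at $x_0$, while $y$ has a pole there. Therefore $V$ vanishes at $x_0$ to order at least $k$.

On the other hand, $V=f^2(G/f)'$, and $G/f$ has a pole at every node. At least $d-2-g$ of the intervals between consecutive distinct nodes contain no zero of $G$. On each of these $|G/f|$ has a minimum, so $V$ has at least $d-2-g$ distinct zeros. As $\deg V\le d+g-1$, no zero of $V$ has order greater than $2g+2\le6\eta d+2$. This is less than $k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:degree}
The function $\psi$ has degree one.
\end{proposition}

\begin{proof}
Let $m=\deg\psi$. At least $d/2$ indices $i\notin E$ have $b_i\in[0,H]$. Choose one for which $b_i$ is not a critical value of $\psi$, is not $\psi(\infty)$, and is not $\psi(a_j)$ for any $j\in E$. With $u$ as in the preceding proof,
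\[
 p=u\cdot(\psi-b_i)
\]
is a rational multiple of $\Gamma(X,b_i)$. It has degree $m$ and simple roots. By \eqref{eq:psi} and the choice of $i$, the only node among its roots is $a_i$. Let $p_0$ be its leading coefficient.

We first bound $p_0$ from below. Let $k=\lfloor(d-g-|E|)/m\rfloor$, and choose $j\ge0$ so that $Q=WX^jp^k$ has degree $d-g$. By \eqref{eq:omega} and the residue theorem,
\[
 \cL(Q)=-(d-g)G_0p_0^k.
\]
By \eqref{eq:psi}, this number also equals $\cL\bigl(WX^ju^k(Y-b_i)^k\bigr)$, so it is a nonzero integer. Since $d/k=O(1)$, \eqref{eq:G} gives
\begin{equation}\label{eq:p0}
 |p_0|^d\ge H^{-O(\eta d)}.
\end{equation}

Taking norms in $p(\theta)=u(\theta)(\varphi-b_i)$, we obtain
\[
 |p_0|^d\prod_{p(x)=0}|F(x)|=|G^*(b_i)|\prod_{u(a)=0}|G(a)|,
\]
where the roots of $u$ are counted with multiplicity. All roots of $p$ and $u$ have absolute value at most $H^{O(1)}$. So \eqref{eq:G} and \eqref{eq:p0} imply
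\begin{equation}\label{eq:product}
 \prod_{p(x)=0}|F(x)|\le H^{O(\eta d)}.
\end{equation}

Let $x\ne a_i$ be a root of $p$, and let $a_l$ be a node nearest to it. Then $x-a_l$ is a nonzero root of an integer polynomial of height at most $H^{O(1)}$, so $|x-a_l|\ge H^{-O(1)}$. Every node $a$ satisfies $|x-a|\ge|a_l-a|/2$. By \eqref{eq:AM} and \eqref{eq:G},
\[
 |F(x)|\ge|f(x)|-|G(x)|
 \ge2^{-d}H^{r/2-O(1)}-H^{O(\eta d)}\ge H^{r/4}.
\]
Since $|F(a_i)|\ge1$, the existence of such a root contradicts \eqref{eq:product}. Hence $m=1$.
\end{proof}

\begin{proposition}\label{prop:affine}
The function $\psi$ is a polynomial of degree one.
\end{proposition}

\begin{proof}
Otherwise $\psi=\mu+\lambda/(X-a)$ with $\lambda,\mu,a\in\Q$ and $\lambda\ne0$. The nonzero polynomial $(X-a)^dF^*(\psi(X))$ has degree at most $d$ and vanishes at $\theta$. So it equals $CF(X)$ for a constant $C\ne0$. By \eqref{eq:psi}, the polynomial
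\[
 (X-a)^dG^*(\psi(X))-CG(X)
\]
vanishes at the $d-|E|$ distinct real numbers $a_i$ with $i\notin E$.

Expand this polynomial in powers of $X-a$. By \eqref{eq:G}, its first term involves only exponents in $[d-3\eta d,d]$, and its second term only exponents in $[0,3\eta d]$. It is therefore nonzero and has at most $6\eta d+2$ terms. By Descartes' rule of signs it has at most $12\eta d+3$ distinct real zeros, a contradiction.
\end{proof}

\section{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varphi=\lambda\theta+\mu$ with $\lambda\in\Q^\times$ and $\mu\in\Q$, the two fields are equal.

Conversely, suppose that they are equal. The assertion is symmetric in $F$ and $F^*$ and is unaffected by integer translations, so the normalizations of Sections~\ref{sec:curve} and~\ref{sec:traces} are allowed. Proposition~\ref{prop:affine} and \eqref{eq:psi} give $\varphi=\lambda\theta+\mu$, and $b_i=\lambda a_i+\mu$ for $i\notin E$. Comparing minimal polynomials, we get
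\[
 F^*(\lambda X+\mu)=\lambda^dF(X).
\]
Hence $G^*(\lambda X+\mu)-\lambda^dG(X)$ vanishes at every $a_i$ with $i\notin E$. Its degree is at most $3\eta d$, so it is zero. The identity for $f$ and $f^*$ follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
For large $d$, both polynomials are irreducible by Theorem~\ref{thm:polya}. They are $\eta$-split because $2^d\le(d/2)^{\eta d}$. Their sets of nodes are $\mathbf a$ and $\mathbf b$, and $G=-t$, $G^*=-t^*$.

If the fields are isomorphic, Theorem~\ref{thm:main} gives $\mathbf b=\lambda\mathbf a+\mu$ and $t^*=\lambda^dt$ with $\lambda,\mu\in\Q$. Write $\lambda=p/q$ in lowest terms. Then $q^d\mid t$ and $p^d\mid t^*$. Hence $\lambda=\pm1$, and so $\mu\in\Z$. The converse follows from the substitution $X\mapsto\lambda X+\mu$.
\end{proof}

In the following corollaries, $\eta$ and $d\ge d_0$ are as in Theorem~\ref{thm:main}.

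\begin{corollary}\label{cor:pencil}
Let $a_1<\dots<a_{d-1}$ be integers, and let $L$ be as in \eqref{eq:split}. Let $G\in\Z[X]$ satisfy $1\le\deg G\le d-2$ and $|G(a_i)|\le L^{\eta d}$ for all $i$. Then no three of the irreducible polynomials in the family
\[
 (X-n)(X-a_1)\cdots(X-a_{d-1})+G(X),\qquad n\in\Z,
\]
define isomorphic fields. No two of them do, unless $G(\mu-X)=(-1)^dG(X)$ for some $\mu\in\Z$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, an isomorphism comes from a substitution that maps nodes to nodes and satisfies $G(\lambda X+\mu)=\lambda^dG(X)$. Comparing leading coefficients gives $\lambda=\pm1$, so $\mu\in\Z$. Since $G$ is nonconstant, $\mu=0$ if $\lambda=1$, and there is at most one possible $\mu$ if $\lambda=-1$.
\end{proof}

\begin{corollary}
The field defined by an $\eta$-split polynomial of degree $d$ has at most two automorphisms. In particular, it is not Galois over $\Q$.
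\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $F^*=F$. Every automorphism is induced by an affine map that permutes the nodes. Such a map is the identity or the reflection in their mean.
\end{proof}

\section*{Declaration of AI use}

This paper, including the choice of problem and the proofs, was produced by Claude, an AI system made by Anthropic.

\end{document}
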